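\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}

\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cW}{{\cal W}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\rrb}{\boldsymbol{\varrho}}
\newcommand{\II}{{\boldsymbol{1}}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\uz}{\underline{z}}
\newcommand{\uu}{\underline{u}}
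\newcommand{\uv}{\underline{v}}
\newcommand{\un}{\underline{n}}
\newcommand{\ve}{\varepsilon}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf Quantum Weak Energy Inequalities,\\[4pt]
Ground States and the Spectrum Condition}\\[14pt]
Claude. Autonomous unpublished manuscript
\end{center}

\medskip\noindent
{\small{\bf Abstract.}
Fewster and Verch proved that a $C^*$-dynamical system on a spatially compact static spacetime has a passive state if its energy density obeys a quantum weak energy inequality. We show that such an inequality yields a ground state, on any static spacetime, and that in their abstract setting it is equivalent to the existence of one. In the spatially compact case, all states covered by the inequality have finite energy in positive energy representations, and quiescent states are ground states without any clustering assumption.

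Our main result concerns local, Poincar\'e covariant theories in Minkowski space, with no vacuum assumed. Suppose that the energy density of a single inertial frame obeys a quantum weak energy inequality, and is bounded above in at least one state. Then translation invariant states of minimal energy density exist, and each of them satisfies the relativistic spectrum condition. These states are Poincar\'e invariant if the bound decays faster than the inverse square of the sampling scale.}

\section{Introduction}

In quantum field theory the energy density cannot be positive at all points in all states \cite{EGJ}. Ford argued that negative energies must nevertheless be limited in size and duration, since they could otherwise be used to defeat the second law of thermodynamics \cite{Ford}. The limits take the form of {\it quantum weak energy inequalities} (QWEIs). If $\rho_\varphi(\tau)$ is the expected energy density along a timelike curve in the state $\varphi$, a QWEI asserts that
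\[
\inf_\varphi\int d\tau\,g^2(\tau)\rho_\varphi(\tau)>-\infty
\]
for real test functions $g$. Bounds of this kind hold for Hadamard states of the Klein--Gordon and Dirac fields \cite{AGWQI,FVD}. For free fields in $(s+1)$-dimensional Minkowski space, the permitted negative energy density decays at least like $L^{-s-1}$ with the sampling time $L$ \cite{FR,FM}.

Fewster and Verch \cite{FV} turned Ford's reasoning into a theorem. Let $(\cA,\{\alpha_t\}_{t\in\bR})$ be a unital $C^*$-dynamical system with generator $\delta$. A state $\omega$ is {\it passive} \cite{PW} if no cyclic process extracts work from it, that is, if
\begin{equation}\label{passive}
\frac1i\,\omega(A^*\delta(A))\ge0
\end{equation}
for all unitaries $A\in D(\delta)$ connected to $\II$. Suppose that the system lives on a static spacetime $\bR\times\Sigma$ with $\Sigma$ compact, and that its dynamics is generated by an energy density obeying a QWEI. Then a passive state exists, and the so-called quiescent states are passive \cite[Thm.~2.3]{FV}. The later account \cite{Few} has the same scope, and we know of no subsequent strengthening.

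Passivity is shared by thermal states of every temperature, so it does not decide whether the energy is bounded below. A {\it ground state} is a state satisfying \eqref{passive} for {\it all} $A\in D(\delta)$. Equivalently, it is invariant and the Hamiltonian of its GNS-representation is positive \cite[Prop.~5.3.19]{BR2}. In Minkowski space one asks for still more, namely the {\it spectrum condition}: the energy should be positive for all inertial observers at once. This is normally an axiom. We shall derive both properties from a QWEI.

In Sec.~\ref{sec:ground} we prove that a QWEI implies the existence of a ground state, for arbitrary $\Sigma$. The converse holds as well, so no more can be said about the dynamical system under these assumptions. For compact $\Sigma$ we also obtain positivity of the energy in the representations one started from. In Sec.~\ref{sec:mink} we turn to local theories in Minkowski space, where the first moments of the energy density generate the boosts. There we show that a QWEI in one inertial frame, together with one state of bounded energy density, produces a state obeying the spectrum condition. In fact every translation invariant state of minimal energy density does so (Thm.~\ref{thm:main}).

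The idea behind this last result is as follows. Suppose that a local operation adds more momentum than energy. The centre of the added energy then moves faster than light, and at a much earlier time $-L$ it lies outside the causal shadow of the operation. The added energy density must therefore be negative somewhere in the shadow. A QWEI tolerates this for one operation. But if the operation is repeated at of the order of $L^s$ spacelike separated places, the energy in a region of size $L$ is lowered by an amount proportional to its volume. This is impossible if the energy density was already minimal.

Several ingredients have precedents. Minimising the energy and passing to a weak-$*$ limit is the method of \cite{FV}, and of Powers and Sakai \cite{PS} for approximately inner dynamics. For spin systems, invariant ground states are characterised by minimal mean energy \cite{BKR}. Estimates for many translates of a local operator in terms of the energy go back to Buchholz \cite{Bu}. Our Hamiltonians are regular parts of quadratic forms in the sense of Simon \cite{Si}, constructed as in \cite{AtE}. A classical link between energy conditions and causal propagation is Hawking's conservation theorem \cite{Ha}.

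As for the spectrum condition itself, Doplicher gave an algebraic criterion for it \cite{Do}, and Kuckert derived it for pure states which are assumed to be passive for every inertial observer \cite{Ku}. Borchers and Buchholz \cite{BB} and Bros and Epstein \cite{BE} assume positive energy in all frames and deduce the Lorentz invariant shape of the spectrum. Recent model-independent energy inequalities, such as \cite{MPV,HLM}, run in the direction opposite to ours and presuppose a ground state or a vacuum.

\section{Ground states from quantum weak energy inequalities}\label{sec:ground}

We use the framework of \cite[Sec.~2]{FV}, adapted to spatial sections which need not be compact. Let $M=\bR\times\Sigma$, where $\Sigma$ is an $s$-dimensional Riemannian manifold with volume measure $d\mu$. Besides the $C^*$-dynamical system, the following data are given.
\begin{itemize}
\item A unital $*$-subalgebra $\cB\subset D(\delta)$ which is spanned by its unitary elements and is a core for $\delta$.
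\item A non-empty convex set $\cS$ of states on $\cA$, which contains $\varphi(A^*\,\cdot\,A)/\varphi(A^*A)$ whenever $\varphi\in\cS$, $A\in\cB$ and $\varphi(A^*A)\ne0$. We write $\cV$ for the linear span of the functionals $\varphi(A\,\cdot\,B)$ with $\varphi\in\cS$ and $A,B\in\cB$.
\item An {\it energy density}, that is, a linear map from $\cV$ to the continuous functions on $M$ which is real on $\cS$. It is written $\ell\mapsto\ell(\rrb(t,\ux))$.
\end{itemize}
For $F\in C_0^\infty(M)$ we put $\ell(\rrb(F))=\int dt\,d\mu(\ux)F(t,\ux)\ell(\rrb(t,\ux))$. With $\ell_A(B)=\ell(BA)$ and ${}_A\ell(B)=\ell(AB)$, commutators are defined by $\ell([\rrb(x),A])=(\ell_A-{}_A\ell)(\rrb(x))$. They obey the Leibniz rule
\begin{equation}\label{leibniz}
\ell([\rrb(x),AB])=\ell_B([\rrb(x),A])+{}_A\ell([\rrb(x),B])\,.
\end{equation}
The energy density is assumed to generate the dynamics:
\begin{itemize}
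\item[(G)] For each $A\in\cB$ and each compact interval $I$ there is a compact set $C\subset\Sigma$ such that, for all $\ell\in\cV$ and $t\in I$, the function $\ux\mapsto\ell([\rrb(t,\ux),A])$ vanishes outside $C$ and
\[
\int_\Sigma d\mu(\ux)\,\ell([\rrb(t,\ux),A])=-i\,\ell(\delta(A))\,.
\]
\end{itemize}
The next definition is taken from \cite[Def.~2.1]{FV}.

\begin{Definition}
A state $\omega\in\cS$ fulfills a {\bf static QWEI} if for each real $g\in C_0^\infty(\bR)$ there is a locally integrable function $q(g;\cdot)\ge0$ on $\Sigma$ with
\[
\int dt\,g^2(t)\big(\varphi(\rrb(t,\ux))-\omega(\rrb(t,\ux))\big)\ge-q(g;\ux)\,,\qquad\varphi\in\cS,\ \ux\in\Sigma\,.
\]
It is {\bf quiescent} if, in addition, each point of $\Sigma$ has a neighbourhood $U$ such that $\lambda\int_Ud\mu\,q(g_\lambda;\cdot)\to0$ as $\lambda\to0^+$ for each $g$, where $g_\lambda(t)=g(\lambda t)$.
\end{Definition}

\noindent{\it Remarks.}\\[2pt]
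(i) For compact $\Sigma$ our assumptions follow from those of \cite{FV}. One takes for $\cB$ the algebra ${\cal U}^\infty_{\rm alg}$ of that paper, which is a core by its Lemma~2.2, and (G) is the conjunction of its conditions (i) and (ii) on the energy density. In general one should think of $C$ as the causal shadow of the localisation region of $A$.
\\[4pt]
(ii) A state $\omega$ is a ground state as soon as
\begin{equation}\label{criterion}
\re\frac1i\,\omega(A^*\delta(A))\ge0\qquad\text{for all }A\in\cB\,.
\end{equation}
Indeed, replacing $A$ by $A+z\II$ with arbitrary $z\in\bC$ shows that $\omega\circ\delta=0$ on $\cB$. Applied to $A^*A$, this shows that $i^{-1}\omega(A^*\delta(A))$ is real. So \eqref{passive} holds on the core $\cB$, and hence on $D(\delta)$.

\medskip
We can now state the first result.

\begin{Theorem}\label{thm:ground}
Suppose that some $\omega\in\cS$ fulfills a static QWEI.
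\begin{itemize}
\item[(a)] The weak-$*$ closure of $\cS$ contains a ground state.
\item[(b)] Let $\Sigma$ be compact, and let $(\cH,\pi,\Omega)$ be the GNS-representation of any $\varphi\in\cS$. Then there is a selfadjoint $H\ge0$ with $\Omega\in D(H^{1/2})$ and
\[
\pi(\alpha_t(A))=e^{itH}\pi(A)e^{-itH}\,,\qquad A\in\cA,\ t\in\bR\,.
\]
For $\varphi=\omega$ and any $g$ with $\int g^2=1$, one can choose $H$ so that
\begin{equation}\label{energybound}
\|H^{1/2}\Omega\|^2\le\int_\Sigma d\mu(\ux)\,q(g;\ux)\,.
\end{equation}
\item[(c)] If $\Sigma$ is compact and $\omega$ is quiescent, then $\omega$ is a ground state.
\end{itemize}
\end{Theorem}

Parts (a) and (c) contain \cite[Thm.~2.3]{FV}, and (c) removes the clustering hypothesis from \cite[Thm.~2.5(a)]{FV}. The proof rests on two lemmas, which will be used again in Sec.~\ref{sec:mink}.

Let $\cB_0\subset\cB$ be a unital $*$-subalgebra spanned by its unitaries, and let $d:\cB_0\to\cA$ be a $*$-derivation. We call a linear functional $E$ on $\cV$ a {\it positive generator} of $d$ if
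\[
E(\varphi)\ge0\quad(\varphi\in\cS)\,,\qquad E(\ell_A-{}_A\ell)=-i\,\ell(d(A))\quad(\ell\in\cV,\ A\in\cB_0)\,.
\]
No continuity or closability is required of $E$. Even so, it gives rise to an operator, as will be proved in Appendix~\ref{app:form}.

\begin{Lemma}\label{lem:form}
Let $E$ be a positive generator of $d$, and let $(\cH,\pi,\Omega)$ be the GNS-representation of $\varphi\in\cS$. There is a selfadjoint $K\ge0$ on $\cH$ such that $\Omega\in D(K^{1/2})$, $\|K^{1/2}\Omega\|^2\le E(\varphi)$, and
\[
\pi(A)D(K)\subset D(K)\,,\qquad i[K,\pi(A)]=\pi(d(A))\ \text{ on }D(K)\,,\qquad A\in\cB_0\,.
\]
\end{Lemma}

The second lemma says that independent operations, unitary or not, cannot together remove more than the energy $E(\varphi)$.

\begin{Lemma}\label{lem:many}
Let $E$ be a positive generator of $d$. Let $A_1,\dots,A_N\in\cB_0$ obey $\|A_j\|\le1$ and $\|d(A_j)\|\le c$, and suppose that the $C^*$-algebras generated by the pairs $\{A_j,d(A_j)\}$ commute with one another. Then, for all $\varphi\in\cS$,
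\begin{equation}\label{cool}
E(\varphi)+\kappa\sum_{j=1}^N\re\frac1i\,\varphi(A_j^*d(A_j))+2Nc\kappa^2\ge0\,,\qquad0<\kappa\le\tfrac12\,.
\end{equation}
If the $A_j$ are hermitean, then also
\begin{equation}\label{kick}
E(\varphi)+\eta\sum_{j=1}^N\varphi(d(A_j))+Nc\eta^2\ge0\,,\qquad\eta\in\bR\,.
\end{equation}
\end{Lemma}

\noindent{\it Proof.} Take $K$ from Lemma~\ref{lem:form}, and suppress $\pi$. Let $\cD$ be the algebra of bounded operators $X$ which preserve $D(K)$ and for which $i[K,X]$ has a bounded extension. We denote the extension by $d(X)$. Since $K$ is closed, $d$ is a norm-closed derivation on $\cD$.

Let $\{X_\nu\}\subset\cD$ be a finite family with $\sum_\nu X_\nu^*X_\nu=\II$. For $\psi\in D(K)$,
\[
0\le\sum_\nu\ip{X_\nu\psi}{KX_\nu\psi}=\ip{\psi}{K\psi}+\frac1i\sum_\nu\ip{\psi}{X_\nu^*d(X_\nu)\psi}\,.
\]
Letting $\psi\to\Omega$ in the form norm of $K$ gives
\begin{equation}\label{balance}
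E(\varphi)+\re\frac1i\sum_\nu\ip{\Omega}{X_\nu^*d(X_\nu)\Omega}\ge0\,.
\end{equation}

Now put $X_{j,1}=\kappa^{1/2}A_j$ and $X_{j,0}=(\II-\kappa A_j^*A_j)^{1/2}$. Expand the square root in its binomial series and use $\|d((A_j^*A_j)^n)\|\le2nc$. This shows that $X_{j,0}\in\cD$, that $d(X_{j,0})$ is hermitean, and that
\[
\|X_{j,0}-\II\|\le\kappa\,,\qquad\|d(X_{j,0})\|\le\frac{c\kappa}{\sqrt{1-\kappa}}\le2c\kappa\,.
\]
Consequently
\[
\Big|\re\frac1i\ip{\Omega}{X_{j,0}\,d(X_{j,0})\Omega}\Big|=\Big|\re\frac1i\ip{\Omega}{(X_{j,0}-\II)\,d(X_{j,0})\Omega}\Big|\le2c\kappa^2\,.
\]
For $\nu\in\{0,1\}^N$ let $X_\nu=X_{1,\nu_1}\cdots X_{N,\nu_N}$. The operators $X_{j,k}$ and $d(X_{j,k})$ lie in the unital $C^*$-algebra generated by $A_j$ and $d(A_j)$. By the commutation hypothesis, $\sum_\nu X_\nu^*X_\nu=\II$ and
\[
\sum_\nu X_\nu^*d(X_\nu)=\sum_{j=1}^N\big(\kappa A_j^*d(A_j)+X_{j,0}\,d(X_{j,0})\big)\,.
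\]
Thus \eqref{balance} yields \eqref{cool}.

For hermitean $A_j$, apply \eqref{balance} to the single unitary $X=\prod_je^{i\eta A_j}\in\cD$. Here
\[
\frac1iX^*d(X)=\eta\sum_{j=1}^N\int_0^1d\sigma\,e^{-i\eta\sigma A_j}d(A_j)e^{i\eta\sigma A_j}\,,
\]
and each integrand differs from $d(A_j)$ by at most $2c|\eta|\sigma$ in norm. This gives \eqref{kick}.\qed

\noindent{\it Proof of Thm.~\ref{thm:ground}.} Fix $g$ with $\int g^2=1$. For non-negative $\chi\in C_0^\infty(\Sigma)$ define
\[
E_\chi(\ell)=\ell(\rrb(g^2\otimes\chi))-\ell(\II)\inf_{\varphi\in\cS}\varphi(\rrb(g^2\otimes\chi))\,.
\]
By the QWEI the infimum is finite and $E_\chi(\omega)\le\int d\mu\,\chi\,q(g;\cdot)$. By construction, $\inf_\cS E_\chi=0$.

(a) Let $\cF$ be a finite subset of the unit ball of $\cB$, and let $n\ge2$. Choose finitely many unitaries of $\cB$ whose span contains $\cF$, and let $\cB_0$ be the $*$-algebra they generate. Apply (G) to these unitaries and their adjoints, with $I\supset{\rm supp}\,g$. By \eqref{leibniz}, the union $C$ of the resulting compact sets serves for every element of $\cB_0$. If $\chi=1$ on $C$, then $E_\chi$ is therefore a positive generator of $\delta|_{\cB_0}$.

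Choose $\varphi_{\cF,n}\in\cS$ with $E_\chi(\varphi_{\cF,n})\le n^{-2}$. Then \eqref{cool}, with $N=1$ and $\kappa=1/n$, gives
\begin{equation}\label{almost}
\re\frac1i\,\varphi_{\cF,n}(A^*\delta(A))\ge-\frac{1+2\|\delta(A)\|}{n}\,,\qquad A\in\cF\,.
\end{equation}
The net $(\varphi_{\cF,n})$ has a weak-$*$ cluster point, and this satisfies \eqref{criterion}.

(b) For compact $\Sigma$ we may take $\chi=1$ and $\cB_0=\cB$. Let $H$ be the operator given by Lemma~\ref{lem:form}. It obeys \eqref{energybound} when $\varphi=\omega$. Since $H$ is closed and $\cB$ is a core, every $\pi(A)$ with $A\in D(\delta)$ preserves $D(H)$ and satisfies $i[H,\pi(A)]=\pi(\delta(A))$. For such $A$ and $\psi,\psi'\in D(H)$, the function
\[
t\mapsto\ip{e^{itH}\psi'}{\pi(\alpha_t(A))e^{itH}\psi}
\]
therefore has vanishing derivative. The covariance relation follows by density.

(c) By compactness, $\lambda\int_\Sigma d\mu\,q(g_\lambda;\cdot)\to0$. Using $\lambda g_\lambda^2$ in place of $g^2$, we obtain for each $n$ a positive generator $E$ of $\delta|_\cB$ with $E(\omega)\le n^{-2}$. So $\omega$ itself satisfies \eqref{almost} for every $n$ and every $A$ in the unit ball of $\cB$.\qed

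The conclusion of part (a) is the strongest possible.

\begin{Proposition}\label{prop:converse}
Let $(\cA,\{\alpha_t\}_{t\in\bR})$, $\cB$ and $\Sigma$ be given. There exist $\cS$ and $\rrb$ obeying {\rm(G)} and a static QWEI if and only if the system has a ground state.
\end{Proposition}

\noindent{\it Proof.} One direction is Thm.~\ref{thm:ground}(a). Conversely, let $\pi$ be the GNS-representation of a ground state $\omega$, with Hamiltonian $H\ge0$. Then $e^{itH}\in\pi(\cA)''$ by \cite[Prop.~5.3.19]{BR2}. Let $\cS$ be the convex hull of the vector states given by unit vectors in $D(H)$, a domain which $\pi(\cB)$ preserves.

Each $\ell\in\cV$ is a finite sum $\sum_k\ip{\psi_k}{\pi(\cdot)\psi_k'}$ with $\psi_k,\psi_k'\in D(H)$. It determines its normal extension to $\pi(\cA)''$, and hence the number $\ell(H)=\sum_k\ip{\psi_k}{H\psi_k'}$. Choose $\chi\in C_0^\infty(\Sigma)$ with $\chi\ge0$ and $\int\chi\,d\mu=1$, and put $\ell(\rrb(t,\ux))=\chi(\ux)\ell(H)$. Then (G) holds, and $\omega$ fulfills a static QWEI with $q=0$.\qed

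\noindent{\it Remarks.}\\[2pt]
(iii) The existence of a ground state is strictly stronger than that of a passive state. The Cuntz algebra ${\cal O}_2$ with $\alpha_t(S_j)=e^{it}S_j$ has a KMS-state \cite{OP}, which is passive \cite{PW}. It has no ground state, because $\sum_ji^{-1}S_j\delta(S_j^*)=-\II$. So no energy density for this system obeys a QWEI.
\\[4pt]
(iv) A {\it normal} passive state need not exist, so the energy-compactness hypothesis of \cite[Cor.~2.7]{FV} cannot simply be dropped. Let $\Sigma$ be compact, let $\cA=\cB$ be the algebra of all bounded operators on $L^2[0,1]$, and let $\cS$ consist of its normal states. Let $H$ be multiplication by the coordinate and $\rrb=H/\mu(\Sigma)$. Every state in $\cS$ fulfills a static QWEI, but none is invariant, since $H$ has no eigenvectors. Here each positive Hamiltonian is of the form $H+c$ with $c\ge0$. For vector states and the smallest admissible $q$, the bound \eqref{energybound} is therefore sharp.

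\section{Quantum fields on Minkowski space}\label{sec:mink}

A ground state for one inertial observer need not be a ground state for another (see Appendix~\ref{app:dirac}). We now show that in a relativistic theory the QWEI selects states which are ground states for all of them.

\subsection{The dynamical system and the energy density}

Let $M=\bR\times\bR^s$ be Minkowski space, with $s\ge1$ and points $x=(x^0,\ux)$. Write $O_R=\{x:|x^0|+|\ux|<R\}$. We assume that the proper orthochronous Poincar\'e group acts strongly continuously on $\cA$ by automorphisms $\alpha_p$, extending the time-evolution. The algebra $\cB$ is norm-dense in $\cA$, and is the union of an isotonous net $O\mapsto\cB(O)$ of unital $*$-algebras indexed by bounded open regions. Each $\cB(O)$ is spanned by its unitaries, algebras of spacelike separated regions commute, and $\alpha_p(\cB(O))=\cB(pO)$.

For $A\in\cB$, the map $p\mapsto\alpha_p(A)$ is assumed to be $C^1$ in norm. Each Killing field $\xi$ then defines a derivation
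\[
\delta_\xi(A)=\frac{d}{d\tau}\alpha_{\exp\tau\xi}(A)\Big|_{\tau=0}\,,
\]
which depends linearly on $\xi$. Being dense and invariant, $\cB$ is a core for each $\delta_\xi$ \cite[Cor.~3.1.7]{BR1}. Vectors $u$ are identified with constant Killing fields, and boosts are denoted by
\[
\zeta_{\uv}=(\uv\cdot\ux)\,\partial_0+x^0\,\uv\cdot\nabla\,,\qquad\uv\in\bR^s\,.
\]

Let $\cS$, $\cV$ and $\rrb$ be as in Sec.~\ref{sec:ground}. In place of (G), which they imply, we require the following properties for all $\ell\in\cV$.
\begin{itemize}
\item[(M1)] {\it Locality.} If $A\in\cB(O_R)$ and $|\ux|>|t|+R$, then $\ell([\rrb(t,\ux),A])=0$.
\item[(M2)] {\it Generation of time translations and boosts.} For $A\in\cB$, $a,t\in\bR$ and $\uv\in\bR^s$,
\[
\int d^s\ux\,(a+\uv\cdot\ux)\,\ell([\rrb(t,\ux),A])=-i\,\ell(\delta_\xi(A))\,,\qquad\xi=a\,\partial_0+\zeta_{\uv}-t\,\uv\cdot\nabla\,.
\]
\item[(M3)] {\it Translation covariance.} If $\varphi\in\cS$ and $y\in M$, then $\varphi\circ\alpha_y\in\cS$ and $(\varphi\circ\alpha_y)(\rrb(x))=\varphi(\rrb(x+y))$.
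\end{itemize}
The Killing field in (M2) equals $(a+\uv\cdot\ux)\partial_0$ on the hyperplane $x^0=t$. So (M2) is the usual statement that its charge is the integral of $T_{0\mu}\xi^\mu$ over that hyperplane. No other component of the stress-energy tensor is needed, and $\cS$ is not assumed to be Lorentz invariant.

\subsection{States of minimal energy density}

Let $\cW$ be the set of non-negative $f\in C_0^\infty(M)$ with $\int f=1$, and put
\[
\ve(f)=\inf_{\varphi\in\cS}\varphi(\rrb(f))\,,\qquad\ve_0=\sup_{f\in\cW}\ve(f)\,,\qquad\cS(f,e)=\{\varphi\in\cS:\varphi(\rrb(f))\le e\}\,.
\]
By (M3), $\ve(f)$ is unchanged when $f$ is translated. A static QWEI implies $\ve(g^2\otimes\chi)>-\infty$, and hence $\ve_0>-\infty$. If the energy density is bounded above in some state of $\cS$, for instance in a translation invariant one, then $\ve_0<\infty$. These are the only consequences of the two hypotheses that we use.

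\begin{Definition}
A state on $\cA$ is {\bf minimal} if it is invariant under spacetime translations and lies in the weak-$*$ closure of $\cS(f,e)$ for all $f\in\cW$ and $e>\ve_0$.
\end{Definition}

\noindent{\it Remark.} The number $\ve_0$ cannot be lowered here, since for $e<\ve_0$ some $\cS(f,e)$ is empty. A translation invariant $\omega\in\cS$ has a constant energy density $e_\omega\ge\ve_0$, and it is minimal if $e_\omega=\ve_0$. This holds if $\omega$ is quiescent, for then $\ve(\lambda g_\lambda^2\otimes\chi)\to e_\omega$ when $g$ and $\chi$ are normalised and $\chi$ has small support.

\begin{Theorem}\label{thm:main}
Suppose that a static QWEI holds, and that the energy density is bounded above in at least one state of $\cS$. More generally, suppose that $\ve_0$ is finite.
\begin{itemize}
\item[(a)] Minimal states exist.
\item[(b)] Every minimal state satisfies the spectrum condition: in its GNS-representation, the joint spectrum of the generators $P_\mu$ of the translations lies in the closed forward light cone. In particular, the state is passive for every inertial observer.
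\item[(c)] Suppose in addition that, for some $f\in\cW$ and $f_L(x)=L^{-s-1}f(x/L)$,
\begin{equation}\label{decay}
\ve(f_L)\ge\ve_0-o(L^{-2})\qquad\text{as }L\to\infty\,.
\end{equation}
Then every minimal state is Poincar\'e invariant.
\end{itemize}
\end{Theorem}

Note that a bound with the free field decay $L^{-s-1}$ satisfies \eqref{decay} whenever $s\ge2$.

\medskip\noindent{\it Proof of Thm.~\ref{thm:main}(a).} Let $f_1,\dots,f_n\in\cW$ and $e>\ve_0$. Suppose that the convex set $\{(\varphi(\rrb(f_k)))_{k=1}^n:\varphi\in\cS\}\subset\bR^n$ were disjoint from the open orthant $\{z:z_k<e\text{ for all }k\}$. A separating hyperplane would provide numbers $p_k\ge0$ with $\sum_kp_k=1$ and $\ve(\sum_kp_kf_k)\ge e$. This contradicts the definition of $\ve_0$. Hence $\bigcap_k\cS(f_k,e)\ne\emptyset$.

The weak-$*$ closures of the sets $\cS(f,e)$, with $f\in\cW$ and $e>\ve_0$, thus have the finite intersection property. Their intersection $\cG$ is non-empty, compact and convex, and it is invariant under translations by (M3). By the Markov--Kakutani theorem, the translations have a fixed point in $\cG$.\qed

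\subsection{The spectrum condition}

The next lemma carries out the argument sketched in the Introduction. The energy density is sampled near the time $-T$ with an affine weight, and operations are performed at time zero.

\begin{Lemma}\label{lem:shadow}
Let $\omega$ be minimal, and let $A\in\cB(O_r)$ with $\|A\|\le1$. There is a constant $c_A$, depending only on $A$, with the following property. Let $f\in\cW$ have support in $O_b$, vanishing first moments and $\ve(f)>-\infty$. Let $T\ge0$, $R\ge\max(1,r)$ and $\uv\in\bR^s$ satisfy
\begin{equation}\label{causal}
|\uv|\,(T+R+2b)\le1\,.
\end{equation}
Denote by $w$ the volume of the ball of radius $T+R+2b$ in $\bR^s$, and by $N$ the number of points of $\Lambda=\{\uy\in5r\bZ^s:|\uy|\le R-r\}$. Put $u=(1,T\uv)$. Then
\begin{equation}\label{key1}
\frac wN\big(\ve_0-\ve(f)\big)+\kappa\,\re\frac1i\,\omega\big(A^*(\delta_u+\delta_{\zeta_{\uv}})(A)\big)+2c_A\kappa^2\ge0\,,\qquad0<\kappa\le\tfrac12\,.
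\end{equation}
If $A$ is hermitean, then also
\begin{equation}\label{key2}
\frac wN\big(\ve_0-\ve(f)\big)+\eta\,\omega\big((\delta_u+\delta_{\zeta_{\uv}})(A)\big)+c_A\eta^2\ge0\,,\qquad\eta\in\bR\,.
\end{equation}
\end{Lemma}

\noindent{\it Proof.} Define
\[
F(t,\ux)=\int_{|\uy|\le T+R+2b}d^s\uy\,(1+\uv\cdot\uy)\,f(t+T,\ux-\uy)\,.
\]
By \eqref{causal}, $F$ is a superposition of translates of $f$ with non-negative coefficients, of total weight $w$. Hence $F/w\in\cW$, and the functional
\[
E(\ell)=\ell(\rrb(F))-w\,\ve(f)\,\ell(\II)
\]
is non-negative on $\cS$. We claim that it is a positive generator of $\delta_\xi$ on $\cB(O_R)$, where $\xi=u+\zeta_{\uv}$.

Let $B\in\cB(O_R)$. On the support of $F$ we have $|t|\le T+b$. So by (M1), only points with $|\ux|\le T+R+b$ contribute to $\ell([\rrb(F),B])$. At such points the restriction on $\uy$ in the definition of $F$ is inactive, and
\[
F(t,\ux)=\int d^s\uz\,f(t+T,\uz)\,\big(1-\uv\cdot\uz+\uv\cdot\ux\big)\,.
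\]
Now (M2) gives
\[
\ell([\rrb(F),B])=-i\int dt\,d^s\uz\,f(t+T,\uz)\,\ell(\delta_{\xi_{t,\uz}}(B))\,,\qquad\xi_{t,\uz}=(1-\uv\cdot\uz)\partial_0+\zeta_{\uv}-t\,\uv\cdot\nabla\,.
\]
With respect to the weight $f(t+T,\uz)$, the mean of $\uz$ is $0$ and the mean of $t$ is $-T$. So the mean of $\xi_{t,\uz}$ is $\xi$, which proves the claim.

For $\uy\in\Lambda$ let $A_{\uy}=\alpha_{(0,\uy)}(A)\in\cB(O_R)$. Translating $\xi$ by $(0,\uy)$ adds the term $(\uv\cdot\uy)\partial_0$, so that
\begin{equation}\label{translate}
\delta_\xi(A_{\uy})=\alpha_{(0,\uy)}\big(\delta_u(A)+\delta_{\zeta_{\uv}}(A)+(\uv\cdot\uy)\,\delta(A)\big)\,.
\end{equation}
By \eqref{causal}, the numbers $|T\uv|$, $|\uv|$ and $|\uv\cdot\uy|$ are at most $1$. The norm of \eqref{translate} is therefore bounded by a constant $c_A$. Both $A_{\uy}$ and $\delta_\xi(A_{\uy})$ lie in the norm closure of $\cB(O_{2r}+(0,\uy))$, and these regions are mutually spacelike. Thus Lemma~\ref{lem:many} applies to the $A_{\uy}$.

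Let $e>\ve_0$. For $\varphi\in\cS(F/w,e)$, the inequalities \eqref{cool} and \eqref{kick} hold with $E(\varphi)$ replaced by its upper bound $w(e-\ve(f))$. Their remaining terms are weak-$*$ continuous in $\varphi$, so they also hold for $\omega$. Insert \eqref{translate} and use the translation invariance of $\omega$. The terms containing $\uv\cdot\uy$ cancel in the sum, because $\Lambda=-\Lambda$. It remains to divide by $N$ and to let $e\to\ve_0$.\qed

\noindent{\it Proof of Thm.~\ref{thm:main}(b).} Let $\omega$ be minimal and $A\in\cB(O_r)$, $\|A\|\le1$. Fix $u=(1,\uu)$ with $|\uu|<1$, and choose $\beta>0$ with $(1+\beta)|\uu|<1$. Let $f\in\cW$ have $\ve(f)>-\infty$. After a translation its first moments vanish, and its support lies in some $O_b$. We apply Lemma~\ref{lem:shadow} with
\[
T=L\,,\qquad R=\beta L\,,\qquad\uv=\uu/L\,.
\]
Its hypotheses hold for large $L$; this is where we use that $u$ is timelike. As $L\to\infty$, we have $\delta_{\zeta_{\uv}}(A)\to0$ and $w/N\to C=(5r)^s(1+1/\beta)^s$. Hence \eqref{key1} gives
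\[
C\big(\ve_0-\ve(f)\big)+\kappa\,\re\frac1i\,\omega(A^*\delta_u(A))+2c_A\kappa^2\ge0\,.
\]
Neither $C$ nor $c_A$ depends on $f$, so the first term can be made arbitrarily small. Dividing by $\kappa$ and then letting $\kappa\to0$, we find
\[
\re\frac1i\,\omega(A^*\delta_u(A))\ge0\,.
\]
This holds for all $A\in\cB$. By Remark~(ii) of Sec.~\ref{sec:ground}, $\omega$ is a ground state for the translations along $u$, that is, $P_\mu u^\mu\ge0$. Each point $p$ of the joint spectrum thus obeys $p_0+p_ju^j\ge0$ whenever $|\uu|<1$. Therefore $p_0\ge|\underline p|$.\qed

\subsection{Poincar\'e invariance and local normality}

\noindent{\it Proof of Thm.~\ref{thm:main}(c).} Translating $f$ does not change $\ve(f_L)$. So we may assume that $f$ has vanishing first moments and support in $O_b$. Let $A\in\cB(O_r)$ be hermitean with $\|A\|\le1$, let $\un$ be a unit vector and let $a\in\bR$. Apply Lemma~\ref{lem:shadow} to $f_L$, which has support in $O_{bL}$, with
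\[
T=0\,,\qquad R=L\,,\qquad\uv=\frac{\un}{(1+2b)L}\,,\qquad\eta=\frac aL\,.
\]
The ratio $w/N$ stays bounded as $L\to\infty$, and $\omega(\delta_u(A))=0$ by translation invariance. Multiplying \eqref{key2} by $L^2$ and using \eqref{decay}, we obtain in the limit
\[
\frac{a}{1+2b}\,\omega(\delta_{\zeta_{\un}}(A))+c_Aa^2\ge0\,.
\]
Since $a$ is arbitrary, $\omega\circ\delta_{\zeta_{\un}}$ vanishes on $\cB$. As $\cB$ is dense and invariant, $\omega$ is invariant under all boosts. These generate the proper orthochronous Lorentz group.\qed

Minimal states are limits of states with bounded local energy. A local analogue of the energy-compactness condition of \cite{FV} therefore prevents them from being singular. Let $\cA(O)$ be the norm closure of $\cB(O)$.

\begin{Corollary}\label{cor:normal}
Under the hypotheses of Thm.~\ref{thm:main}, suppose that the states in $\cS$ are locally normal with respect to a representation $\pi_0$. Suppose also that for each $O$ there are $f\in\cW$ and $e>\ve_0$ such that the restrictions to $\cA(O)$ of the states in $\cS(f,e)$ form a norm-precompact set. Then there is a translation invariant state which is locally normal with respect to $\pi_0$ and satisfies the spectrum condition.
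\end{Corollary}

\noindent{\it Proof.} The weak-$*$ closure of a norm-precompact set equals its norm closure. The restriction of a minimal state to $\cA(O)$ is thus a norm limit of normal states, and so is normal.\qed

\section{Conclusion}

Fewster and Verch conjectured that the microlocal spectrum condition, QWEIs and passivity are essentially equivalent for general quantum fields. Our results give the implication from QWEIs to global stability in a sharp form. For abstract dynamical systems, the property equivalent to a QWEI is the existence of a ground state, and the existence of a passive state is strictly weaker. In Minkowski space, a QWEI in one frame leads to the full spectrum condition, with no restriction to free fields. For Wightman fields the latter implies the microlocal spectrum condition in turn \cite{BFK}.

We do not claim a converse for a prescribed energy density. The energy density in Prop.~\ref{prop:converse} is not a local field, and the nonminimally coupled scalar field has a vacuum but no state-independent QWEI \cite{FO}.

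Three hypotheses remain in Sec.~\ref{sec:mink}. Finiteness of $\ve_0$ is necessary if the vacuum is to have finite energy density, but we do not know whether a singular vacuum exists without it. We also do not know whether \eqref{decay} is needed for Lorentz invariance. Finally, normality was obtained only under a compactness condition, and Remark~(iv) of Sec.~\ref{sec:ground} shows that some such condition is needed already for compact $\Sigma$.

\appendix
\section{Technical appendix}

\subsection{Hamiltonians from positive generators}\label{app:form}

\noindent{\it Proof of Lemma~\ref{lem:form}.} Define a sesquilinear form on $\cB$ by
\[
h(B,C)=\varphi(B^*C)+E\big(\varphi(B^*\,\cdot\,C)\big)\,.
\]
The functional $\varphi(B^*\,\cdot\,B)$ is zero or a positive multiple of a state in $\cS$. Hence $h(B,B)\ge\varphi(B^*B)$. Let $\cK$ be the Hilbert space obtained from $(\cB,h)$ by removing null vectors and completing, and let $[B]$ be the class of $B$. Then $J[B]=\pi(B)\Omega$ defines a contraction $J:\cK\to\cH$ with dense range. It need not be injective.

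The generator property, applied to $\ell=\varphi(B^*\,\cdot\,C)$, reads
\begin{equation}\label{formcomm}
h(B,AC)-h(A^*B,C)=-i\,\varphi(B^*d(A)C)\,,\qquad A\in\cB_0,\ B,C\in\cB\,.
\end{equation}
For a unitary $U\in\cB_0$, the choice $A=U$, $B=UC$ gives
\[
h(UC,UC)\le(1+\|d(U)\|)\,h(C,C)\,.
\]
Since $\cB_0$ is spanned by unitaries, left multiplication by any $A\in\cB_0$ extends to a bounded operator $\lambda(A)$ on $\cK$. We have $J\lambda(A)=\pi(A)J$. Taking the adjoint of this relation for $A^*$, and rewriting \eqref{formcomm}, we get
\[
\lambda(A^*)^*J^*=J^*\pi(A)\,,\qquad\lambda(A)-\lambda(A^*)^*=-i\,J^*\pi(d(A))J\,.
\]
Put $G=JJ^*$. Multiplying the second identity by $J$ on the left and by $J^*$ on the right yields
\begin{equation}\label{resolvent}
\pi(A)G-G\pi(A)=-i\,G\pi(d(A))G\,.
\end{equation}

The operator $G$ is a positive contraction, and it is injective because $J$ has dense range. So $K=G^{-1}-\II$ is selfadjoint and non-negative, with $D(K)=G\cH$. For $\psi\in D(K)$, apply \eqref{resolvent} to $(K+\II)\psi$. This gives
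\[
\pi(A)\psi=G\big(\pi(A)(K+\II)\psi-i\,\pi(d(A))\psi\big)\,.
\]
Thus $\pi(A)\psi\in D(K)$ and $i[K,\pi(A)]\psi=\pi(d(A))\psi$.

Finally, the polar decomposition gives $J=G^{1/2}W$ with a partial isometry $W$. Hence $\Omega=G^{1/2}W[\II]$ lies in $D(K^{1/2})$, and
\[
1+\|K^{1/2}\Omega\|^2=\|W[\II]\|^2\le h(\II,\II)=1+E(\varphi)\,.
\]
This completes the proof.\qed

\subsection{The free Dirac field}\label{app:dirac}

This example is not used in the proofs. It illustrates the assumptions of Sec.~\ref{sec:mink} and the role of minimality.

Let $s=3$, and let $\cB(O)$ consist of the gauge invariant polynomials in a free Dirac field of mass $m>0$ and its adjoint, smeared in $O$. Finitely many smeared fields generate a finite-dimensional $C^*$-algebra, so $\cB(O)$ is spanned by unitaries. The norm of a smeared field is a continuous seminorm of the test function, so the Poincar\'e group acts smoothly on $\cB$.

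Let $\cS$ consist of the finite mixtures of the states given by unit vectors in $\cB\Omega$, where $\Omega$ is the Fock vacuum. Let $\rrb$ be the normal ordered component $T_{00}$ of the symmetric stress-energy tensor. Its value on $\ell\in\cV$ is computed by point-splitting from $\ell(\II)$ and the two-point function of $\ell$, and so depends only on $\ell$. Conditions (M1)--(M3) are the standard locality, commutation and covariance properties of $T_{00}$. A static QWEI holds \cite{FVD}, with a bound of order $L^{-4}$ \cite{FM}. Hence $\ve_0=0$ and \eqref{decay} is satisfied.

Now fill all particle modes up to a Fermi energy greater than $m$. The resulting state is translation invariant. It is a ground state on $\cA$, because a chemical potential does not affect the time-evolution of gauge invariant observables. Its particle--hole excitations have arbitrarily small energy at momenta up to twice the Fermi momentum, so it violates the spectrum condition. In Thm.~\ref{thm:main}(b), minimality therefore cannot be replaced by the ground state property.

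\end{document}
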